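\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Solve}{\mathrm{Solve}}

\begin{document}

\title{Minimum $k$-way cut of bounded size needs only flows and one exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawarabayashi and Thorup [2011] proved that a minimum $k$-way cut with
at most $s$ edges can be found in quadratic time for every fixed $s$.
We give a short proof of their theorem that uses only Menger's theorem
and textbook graph algorithms. It needs no good separations, color
coding, important cuts, or unbreakable decompositions.

There are two steps. An exchange argument reduces the problem to one
with two terminals. That problem is solved by recursing on the
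strongly connected components of a residual graph. The algorithm is
deterministic and allows edge weights. Its dependence on $s$ is
$s^{O(s)}$, where the original was doubly exponential.
\end{abstract}

\section{Introduction}
A {\em $k$-way cut\/} of a graph is a set of edges whose deletion
leaves at least $k$ components. We are given a size bound $s$, and we
want a lightest $k$-way cut among those with at most $s$ edges. With
unit weights, this is a $k$-way cut of minimum cardinality, provided
that the minimum is at most $s$.

The main theorem of Kawarabayashi and Thorup \cite{KT11} says that the
problem is fixed-parameter tractable (FPT) in $s$, with a
deterministic running time of $s^{s^{O(s)}}n^2$. We prove it in the
following stronger form.

\begin{theorem}\label{thm:main}
Given an undirected graph with $n$ vertices, $m$ edges and non-negative
edge weights, and integers $k$ and $s$, we can find a lightest $k$-way
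cut with at most $s$ edges, or report that there is none,
deterministically in $O(sm)+s^{O(s)}n^2$ time.
\end{theorem}

Parallel edges are allowed, and the term $O(sm)$ matters only in their
presence. Weights are only added and compared. In time bounds we
regard $s$ as at least $2$.

Section~\ref{sec:main} proves the theorem with $s^{O(s^2)}$ in place
of $s^{O(s)}$. This is already a complete proof of the theorem from
\cite{KT11}. Section~\ref{sec:faster} changes one line of the
algorithm to get the stated bound. Table~\ref{tab:proofs} compares the
result with earlier ones.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{l|ll}
& time for simple graphs & main tools\\\hline
\cite{KT11} & $s^{s^{O(s)}}n^2$ & good separations, edge contraction\\
\cite{CCHPP16} & $s^{O(s^2)}n^4\log n$ & good separations, color coding\\
\cite{CKL21} & $s^{O(s)}n^{O(1)}$ & unbreakable decomposition, color coding\\
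\cite{ALLS26} & $s^{O(s)}m\log^{O(1)}n$, randomized & unbreakable decomposition, important separators\\
This paper & $s^{O(s)}n^2$ & maximum flow, one exchange
\end{tabular}
\caption{Some proofs that $k$-way cut is FPT in the cut size $s$}\label{tab:proofs}
\end{center}
\end{table}

\subsection{Some history}
\paragraph{General graphs.}
The problem without a size bound is polynomial for fixed $k$
\cite{GH94}, but W[1]-hard in $k$ \cite{DEFPR03}. Marx \cite{Mar06}
showed that the vertex version is W[1]-hard in $s$, and his question
about the edge version was the one settled in \cite{KT11}.

The algorithm in \cite{KT11} looks for a small separation with two
large sides, solves a more general problem on one side, and shrinks
that side. Separate arguments deal with the case where it finds no
such separation. Chitnis et al.~\cite{CCHPP16} kept the recursion, and
simplified the rest by color coding. They also gave a randomized
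version that is nearly quadratic.

Later algorithms first compute a tree decomposition whose bags are
{\em unbreakable}, meaning that no small cut splits a bag into two
large parts \cite{CLPPS19}. They then run a dynamic program over the
unbounded bags. This gave $s^{O(s)}n^{O(1)}$ time in Cygan et
al.~\cite{CKL21} and $s^{O(k)}n^{O(1)}$ time in Lokshtanov et
al.~\cite{LSS20}. Faster constructions of such decompositions
\cite{ALLLS25,Kor25,LV26,ALLS26} have since led to near-linear
randomized algorithms, so our bound is not the best known in terms of
$n$. Our dependence on $s$ matches the best known; see the discussion
by Kumabe \cite{Kum26}.

All the proofs that we know of break the graph into highly connected
pieces and then need a method for solving such a piece. Our proof does
neither.

\paragraph{Planar graphs.}
By repeatedly cutting off a vertex of degree at most $5$, we see that
a simple unweighted planar graph with $n\ge k$ has a $k$-way cut of
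size below $5k$. As in \cite{KT11}, tractability in $k$ follows for
these graphs, here in $k^{O(k)}n^2$ time. The paper \cite{KT11} also
has a second, independent algorithm, which takes linear time on planar
and bounded genus graphs. We do not revisit that algorithm.

\paragraph{Techniques.}
Contract each component left by an optimal cut, and take a leaf block
of the resulting graph. Any cut that is as good as this block can take
its place, unless it already shares an edge with the optimal cut.
Either way we get an edge to branch on. Moreover, a block is tied down
by any two vertices that it separates, so we can search for it with a
flow between two terminals. The exchange rests on the familiar
supermodularity of the number of components. We have not seen this
reduction to two terminals before.

The closest earlier work for the second step is the treewidth
reduction of Marx, O'Sullivan and Razgon \cite{MOR13}, which applies
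when a bounded number of terminals is given. From them we take the
idea of slicing the graph along a chain of minimum cuts and recursing
in the slices. A related recursion underlies flow augmentation
\cite{KKPW24}. Reading the chain off the residual graph goes back to
Picard and Queyranne \cite{PQ80}. Measuring progress by twice the cut
size minus the flow value comes from the analysis of important
separators by Chen, Liu and Lu \cite{CLL09}. We prove what we need of
these ideas directly, and we build no tree decomposition.

\section{A simple FPT algorithm for $k$-way cuts of bounded size}\label{sec:main}
A $k$-way cut is {\em feasible\/} if it has at most $s$ edges, and
{\em optimal\/} if it is a lightest feasible cut. We write
$\|H\|=|V(H)|+|E(H)|$. Loops are always discarded.

We use two textbook facts. First, for disjoint vertex sets $A$ and $B$
of $H$, the maximum number of edge disjoint $A$--$B$ paths equals the
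minimum number of edges leaving a set that contains $A$ and avoids $B$
(Menger). In $O(s\|H\|)$ time we can find a maximum family of such
paths, or learn that there are more than $s$ \cite{FF62}. Second, the
strongly connected components of a digraph can be listed in
topological order in linear time \cite{Tar72}.

Suppose that the input graph $G$ has $c$ components. If $c\ge k$, the
empty cut is optimal. Otherwise we take one vertex from each component
and identify these vertices. For every edge set $F$, this lowers the
number of components of $G\setminus F$ by exactly $c-1$, so we lower
$k$ by $c-1$ as well. Deleting $s$ edges from a connected graph leaves
at most $s+1$ components. Hence we may assume that
\begin{equation}\label{eq:normal}
G\text{ is connected and }2\le k\le s+1.
\end{equation}

\subsection{The anchored coloring problem}
A {\em coloring\/} of a graph $H$ is any map
$\varphi:V(H)\to\{1,\dots,k\}$. Its {\em cut\/} $\delta(\varphi)$
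consists of the edges whose ends have different colors. The {\em
size\/} $|\varphi|$ and the {\em weight\/} of $\varphi$ are those of
its cut. The {\em type\/} of $\varphi$ is the pair formed by its size
and the set of colors it uses. A coloring {\em matches\/} $\varphi$ if
it has the same type and is no heavier.

\begin{definition}
An {\em instance\/} $(H,\tau)$ is a graph $H$ with an assignment
$\tau$ of colors to some of its vertices, called {\em terminals}. An
{\em extension\/} is a coloring of $H$ that agrees with $\tau$. An
extension $\varphi$ is {\em anchored\/} if, for every vertex $x$ and
every color $b\ne\varphi(x)$, some path from $x$ to a terminal has no
vertex of color $b$.
\end{definition}

The path may consist of $x$ alone. Informally, no color class shields
any other vertex from all the terminals.

\begin{lemma}\label{lem:anchored}
Let $2\le k\le s+1$. Given $(H,\tau)$, in $s^{O(s^2)}\|H\|$ time we
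can list extensions of size at most $s$, at most one of each type, so
that every anchored extension of size at most $s$ is matched by a
listed one.
\end{lemma}

The listed extensions need not be anchored. Each is reported by its
type and its cut. We first show how the lemma solves the $k$-way cut
problem, and then we prove it.

\subsection{Finding an edge to cut}\label{sec:exchange}
Fix a vertex $u$ of $G$. For every other vertex $v$, apply
Lemma~\ref{lem:anchored} to $G$ with the two terminals $\tau(u)=1$ and
$\tau(v)=2$. For each $j\in\{2,\dots,k\}$ and $\ell\in\{1,\dots,s\}$,
look through all these lists and select one lightest coloring with
exactly $j$ colors and size $\ell$, if there is any. Let $X$ be the
union of the cuts of the selected colorings. Then $|X|\le s^3$.

\begin{lemma}\label{lem:exchange}
If $G$ has a feasible cut, then some optimal cut contains an edge of $X$.
\end{lemma}
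\begin{proof}
Let $F$ be an inclusion-minimal optimal cut. Then $G\setminus F$ has
exactly $k$ components, whose vertex sets we call {\em parts}. Choose
a part $K$ and the vertex set $Z$ of a component of $G-K$ so that
$|Z|$ is as small as possible. The set $Z$ is a union of parts
$K_2,\dots,K_j$, where $2\le j\le k$. Put $K_1=V(G)\setminus Z$. This
set is connected, since every component of $G-K$ has an edge to $K$.

We claim that $G-K_i$ is connected for every $i$. For $i=1$ its vertex
set is $Z$. For $i\ge2$, one component of $G-K_i$ contains $K_1$, and
any other would lie in $Z\setminus K_i$, contrary to the choice of $Z$.

Let $\varphi$ be a coloring with classes $K_1,\dots,K_j$. Take $v$
outside the class of $u$, and name the colors so that $\varphi(u)=1$
and $\varphi(v)=2$. For every color $b$, the vertices not colored $b$
induce a connected graph containing $u$ or $v$. So $\varphi$ is
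anchored. Also $\emptyset\ne\delta(\varphi)\subseteq F$. Hence one of
the selected colorings, say $\psi$, has $j$ colors, has the same size
as $\varphi$, and is no heavier. If $\delta(\psi)$ meets $F$, we are
done, so assume that it does not.

Let $R=F\setminus\delta(\varphi)$. The edges of $\delta(\varphi)$
touch only the $j$ parts $K,K_2,\dots,K_j$, so $G\setminus R$ has at
least $k-j+1$ components. Thus, if we delete the edges of $R$ from $G$
one by one, at least $k-j$ of them are bridges when their turn comes.
They are still bridges if we start from $G\setminus\delta(\psi)$
instead, and that graph has at least $j$ components. Therefore
$R\cup\delta(\psi)$ is a $k$-way cut. It has the same size as $F$ and
is no heavier, so it is optimal. It contains the non-empty set
$\delta(\psi)\subseteq X$.
\end{proof}

The algorithm for $k$-way cut is now plain branching. For each
$e\in X$, we solve the problem for $G\setminus\{e\}$ with size bound
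$s-1$, first restoring (\ref{eq:normal}), and we add $e$ to the answer.
We return the lightest cut obtained, or report that there is none.

\subsection{Layers}\label{sec:layers}
We turn to Lemma~\ref{lem:anchored}. For a color $a$, an {\em
$a$-path\/} of $(H,\tau)$ runs from a terminal of color $a$ to a
terminal of another color. Let $\lambda=\lambda(H,\tau)$ be the
largest number of edge disjoint $a$-paths, maximized over $a$. An
extension $\varphi$ cuts every $a$-path, so $|\varphi|\ge\lambda$. We
define its {\em potential\/} as
\[
\mu(\varphi)=2|\varphi|-\lambda .
\]
If $|\varphi|\le s$, then $0\le\mu(\varphi)\le 2s$.

Suppose that $1\le\lambda\le s$. Fix a color $a$ and edge disjoint
$a$-paths $P_1,\dots,P_\lambda$. Form the {\em residual graph\/} by
directing each edge of these paths backwards, and replacing every
other edge by two opposite arcs. The {\em layers\/} $L_1,\dots,L_r$
are the vertex sets of its strongly connected components, ordered so
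that an arc between two layers always points to the earlier one.

Every edge between two layers lies on one of the paths, and each path
moves only forward through the layers. This has two consequences.
\begin{itemize}
\item[(i)] At most $s$ edges leave any prefix $U_i=L_1\cup\dots\cup L_i$.
\item[(ii)] Each path meets a layer $L$ in one subpath, or not at all.
We call the ends of these subpaths the {\em ports\/} of $L$. There are
at most $2s$ ports, and every edge leaving $L$ does so from a port.
\end{itemize}
If $\sigma$ colors the ports of $L$ consistently with $\tau$, we get
an instance $(H[L],\tau_\sigma)$. Its terminals are the old terminals
in $L$, colored by $\tau$, and the ports, colored by $\sigma$. The
next lemma says that passing to a layer always makes progress.

\begin{lemma}\label{lem:progress}
Let $\varphi$ be an anchored extension of $(H,\tau)$. Let $\varphi'$
and $\sigma$ be its restrictions to a layer $L$ and to the ports of
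$L$, and let $t=|\varphi|-|\varphi'|$. Then $\varphi'$ is an anchored
extension of $(H[L],\tau_\sigma)$, and its potential in that instance
satisfies
\[
\mu(\varphi')\le\mu(\varphi)-\max\{1,t\}.
\]
\end{lemma}
\begin{proof}
A path in $H$ from $x\in L$ to a terminal either stays in $L$ or
reaches a port before it leaves $L$. So $\varphi'$ is anchored.

Write $\lambda'=\lambda(H[L],\tau_\sigma)$, so that
$\mu(\varphi')=\mu(\varphi)-2t+\lambda-\lambda'$. If $t\ge\lambda$,
this is at most $\mu(\varphi)-t$, and $t\ge1$, as required.

Now let $q=\lambda-t\ge1$. Only $t$ edges of $\delta(\varphi)$ lie
outside $H[L]$, so we can choose $q$ of the paths $P_i$ that contain
none of them. Each chosen path changes color somewhere, and does so
only inside $H[L]$. Its subpath in $L$ therefore runs from a port of
color $a$ to a port of another color.

Consider any set $Y\subseteq L$ that contains the terminals of color
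$a$ of the new instance and no other terminals. Each of the $q$
subpaths traverses an edge out of $Y$, and in the residual graph these
$q$ edges point into $Y$. But $L$ is strongly connected and
$\emptyset\ne Y\ne L$, so some arc goes from $Y$ to $L\setminus Y$.
Thus at least $q+1$ edges of $H[L]$ leave $Y$. By Menger's theorem,
$\lambda'\ge q+1$, and hence $\mu(\varphi')\le\mu(\varphi)-t-1$.
\end{proof}

\subsection{Recursing on layers}\label{sec:recursion}
The procedure $\Solve(H,\tau,h)$ takes an instance and a bound $h$ on
the potential.
\begin{enumerate}
\item If $h<0$ or $\lambda>s$, return the empty list.
\item If $\lambda=0$, no component of $H$ has terminals of two colors.
Return the coloring that gives each component the color of its
terminals, or color $1$ if it has none.
\item Otherwise construct the layers. For every layer $L$ and every
coloring $\sigma$ of its ports consistent with $\tau$, call
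$\Solve(H[L],\tau_\sigma,h-1)$.
\item A {\em combination\/} is a coloring obtained by choosing, for
each layer, one of the colorings returned for that layer. For each
type of size at most $s$, return a lightest combination of that type,
if there is any.
\end{enumerate}
Everything returned is an extension of $\tau$ of size at most $s$.

\begin{lemma}\label{lem:correct}
Every anchored extension $\varphi$ with $|\varphi|\le s$ and
$\mu(\varphi)\le h$ is matched by a coloring returned by
$\Solve(H,\tau,h)$.
\end{lemma}
\begin{proof}
We use induction on $h$. If such a $\varphi$ exists, then $h\ge0$ and
$\lambda\le s$, so we pass Step~1.

Suppose that $\lambda=0$, and take any vertex $x$. Since $\varphi$ is
anchored and $k\ge2$, the component of $x$ contains a terminal. Let
$b$ be the common color of its terminals. Every path from $x$ to a
terminal ends in color $b$, which forces $\varphi(x)=b$. So Step~2
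returns $\varphi$ itself.

Suppose that $\lambda\ge1$. For each layer $L$, consider the call in
which the ports are colored as in $\varphi$. By
Lemma~\ref{lem:progress} and induction, it returns a coloring that
matches the restriction of $\varphi$ to $L$. Combine these colorings.
The combination agrees with $\varphi$ on all ports, so by (ii) it cuts
the same edges between layers as $\varphi$. Hence it matches
$\varphi$, and so does the combination of its type returned in Step~4.
\end{proof}

In particular, $\Solve(H,\tau,2s)$ produces the list required in
Lemma~\ref{lem:anchored}.

\subsection{Running time and implementation}\label{sec:time}
Step~4 is a sweep through the layers. The {\em signature\/} of a
combination on the prefix $U_i$ consists of its type, as a coloring of
$H[U_i]$, and the colors of the vertices of $U_i$ that have a neighbor
outside $U_i$. Suppose that we append a coloring of $L_{i+1}$. By
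(ii), the new signature and the newly cut edges are determined by the
old signature and by the type, cut and port colors of the appended
coloring. It is therefore enough to keep one lightest combination for
each signature, and to discard those of size above $s$. We store only
its signature and its cut.

By (i), there are at most $2^k(s+1)k^s$ signatures. By (ii), at most
$2^k(s+1)k^{2s}$ colorings are returned for each layer. Since
$k\le s+1$, trying all pairs takes $s^{O(s)}$ time per layer. The
paths and layers are found in $O(ks\|H\|)$ time. Thus a call on $H$
takes $s^{O(s)}\|H\|$ time, not counting its recursive calls.

The layers are disjoint, and each is used in at most $k^{2s}$ calls.
So the total size of the graphs grows by a factor of at most $k^{2s}$
from one level of the recursion to the next. Starting from $h=2s$, the
depth is at most $2s+1$, and the total time is $s^{O(s^2)}\|H\|$. This
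proves Lemma~\ref{lem:anchored}.

The branching in Section~\ref{sec:exchange} has degree at most $s^3$
and depth at most $s$. Each of its $s^{O(s)}$ nodes applies
Lemma~\ref{lem:anchored} fewer than $n$ times. Altogether this takes
$s^{O(s^2)}n(n+m)$ time.

It remains to make the graph sparse at the outset. As in \cite{KT11},
we use the forests of Nagamochi and Ibaraki \cite{NI92}. Remove a
maximal spanning forest $s$ times in succession, in $O(s(n+m))$ total
time. The ends of a leftover edge are joined by that edge and by a
path in each forest, so no $s$ edges separate them. Contracting all
leftover edges in $G$ thus does not change the optimum, and it leaves
fewer than $sn$ edges. The final running time is
$O(sm)+s^{O(s^2)}n^2$, which proves the theorem of Kawarabayashi and
Thorup.

\section{A better dependence on the cut size}\label{sec:faster}
So far we have used only that the potential drops by at least $1$. We
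now observe that most colorings of the ports force a larger drop.

For each port $x$ of a layer $L$, choose a path $P_i$ whose subpath in
$L$ has $x$ as an end. The {\em tail\/} of $x$ is the piece of $P_i$
up to $x$ if $x$ is the first vertex of that subpath, and otherwise it
is the piece from $x$ onwards. The tail joins $x$ to a terminal, and
we call the color of that terminal the {\em default\/} color of $x$.
Let $d(\sigma)$ be the number of ports of $L$ to which $\sigma$ does
not give the default color.

The tails of different ports of $L$ are edge disjoint and use no edge
of $H[L]$. If an extension $\varphi$ gives a port a non-default color,
then it cuts the tail of that port. In Lemma~\ref{lem:progress} we
therefore have $t\ge d(\sigma)$. So Lemma~\ref{lem:correct} holds,
with the same proof, if the call in Step~3 is replaced by
\[
\Solve\bigl(H[L],\ \tau_\sigma,\ h-\max\{1,d(\sigma)\}\bigr).
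\]
We skip calls whose last argument is negative.

Let $N(h)$ be the largest number of calls containing any one vertex in
a recursion that starts with the bound $h$. A layer has at most
$(2sk)^d$ port colorings with $d(\sigma)=d$. Hence $N(0)=1$, and for
$h\ge1$,
\[
N(h)\le 1+N(h-1)+\sum_{d=1}^{h}(2sk)^d\,N(h-d).
\]
With $B=8sk$, induction gives $N(h)\le B^h$, since the right side is
then at most $B^h(2/B+1/3)$. Each vertex and each edge thus occurs in
at most $B^{2s}=s^{O(s)}$ calls, and the time in
Lemma~\ref{lem:anchored} becomes $s^{O(s)}\|H\|$. The branching and
the sparsification are unchanged, so the total time is
$O(sm)+s^{O(s)}n^2$. This proves Theorem~\ref{thm:main}.

\end{document}
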